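\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\O{\Omega}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\def\Bb{\mathcal{B}}
\def\Cc{\mathcal{C}}
\def\Ee{\mathcal{E}}
\def\Gg{\mathcal{G}}
\def\Ii{\mathcal{I}}
\def\Jj{\mathcal{J}}
\def\Nn{\mathcal{N}}
\def\Ss{\mathcal{S}}
\def\Tt{\mathcal{T}}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title{Large time behavior of two-phase flows in heterogeneous porous media.\\
Convergence to a single equilibrium in the presence of traps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the system governing incompressible immiscible two-phase flows, with gravity, capillarity and degenerate mobilities, in a closed heterogeneous reservoir of arbitrary dimension and topology. Because of trapping, this system can have a continuum of equilibria with the same mass and the same energy, and no comparison principle is known for it in several dimensions. We show that every weak solution with finite initial energy converges strongly to a single equilibrium as time tends to infinity. No smallness, analyticity or non-degeneracy of the traps is required. When the entry pressure jumps between rocks, we prove convergence for the limits of the problems with vanishing residual mobility.
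\end{abstract}

\section{Introduction}

Two-phase flow models are used to predict where oil ends its migration in a sedimentary basin, or where carbon dioxide comes to rest after its injection. Such predictions presuppose that the flow has a final state. The existence theory for these models is classical \cite{AD85,AKM90,CJ86,Chen01}. However, to our knowledge, it has remained open whether their solutions have a limit as $t\to\infty$ when the dimension is at least two and the reservoir contains traps. In this paper, we prove that this limit exists.

\medskip
The reservoir is a bounded Lipschitz domain $\O\subset\R^d$, $d\ge1$ (domains are connected). Up to a null set, it is the disjoint union of finitely many Lipschitz domains $\O_\ell$, the rocks. Let $s$ be the oil saturation. For $\alpha\in\{o,w\}$, let $V_\alpha$ be the flux of the phase $\alpha$ and let $h_\alpha=p_\alpha+\Psi_\alpha$ be the sum of its pressure and of its gravitational potential. The problem reads
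\begin{equation}\label{P}\tag{$\mathcal P$}
\left\{
\begin{array}{l}
\phi\,\partial_t s+\dive V_o=0,\qquad -\phi\,\partial_t s+\dive V_w=0,\\[3pt]
V_\alpha=-\lambda_\alpha(x,s)K(x)\nabla h_\alpha,\qquad h_o-h_w=H(x,s),\\[3pt]
V_\alpha\cdot n=0\ \text{ on }\partial\O,\qquad s(t=0)=s_0,
\end{array}
\right.
\end{equation}
where $H(x,s)=\pi(x,s)+\Psi_o(x)-\Psi_w(x)$ and $\pi$ is the capillary pressure. We write $V=V_o+V_w$ for the total flux. The letter $\delta$ always denotes a number in $(0,\frac12)$. We make the following assumptions.
\begin{itemize}
\item[\bf(H1)] The porosity $\phi\le1$ is measurable and bounded away from $0$. The permeability tensor $K$ is measurable, bounded, symmetric and uniformly positive definite.
\item[\bf(H2)] The mobilities $\lambda_\alpha\ge0$ are bounded Carath\'eodory functions with $\lambda_o(x,0)=\lambda_w(x,1)=0$. For each $\delta$, $\lambda_o$ is bounded away from $0$ on $\O\times[\delta,1]$, and $\lambda_w$ on $\O\times[0,1-\delta]$.
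\item[\bf(H3)] In $\O_\ell$ one has $H=H_\ell$, where $H_\ell:\overline\O_\ell\times(0,1)\to\R$ is $\Lambda_\delta$-Lipschitz on $\overline\O_\ell\times[\delta,1-\delta]$ for each $\delta$. There exists $\kappa>0$ such that $H_\ell(x,u)-H_\ell(x,u')\ge\kappa(u-u')$ if $u\ge u'$.
\item[\bf(H4)] For each $x\in\overline\O$, the intervals $H_\ell(x,(0,1))$ of the rocks such that $x\in\overline\O_\ell$ have a common point.
\end{itemize}
These assumptions hold for the Brooks--Corey and van Genuchten laws, with arbitrary entry pressures. We define $H(x,0)$ and $H(x,1)$ as limits in $[-\infty,\infty]$. We denote by $S(x,\cdot):\R\to[0,1]$ the inverse of $H(x,\cdot)$, extended by $0$ and $1$. The initial datum satisfies $0\le s_0\le1$ and has finite energy:
\begin{equation}\label{init}
\int_\O\Big|\int_{1/2}^{s_0(x)}|H(x,u)|\,du\Big|\,dx<\infty .
\end{equation}

Our first result concerns media in which the end points of the capillary pressure curves do not jump:
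\begin{itemize}
\item[\bf(H5)] There exists $H_0:\overline\O\times(0,1)\to\R$, with the properties listed in {\bf(H3)} on the whole of $\overline\O$, such that $|\nabla_xH_0|\le C(1+|H_0|)$ and $H_0(x,(0,1))=H_\ell(x,(0,1))$ for all $\ell$ and all $x\in\overline\O_\ell$.
\end{itemize}
Assumption {\bf(H5)} implies {\bf(H4)}. It holds with $H_0=H$ for a single heterogeneous rock such that $|\nabla_xH|\le C(1+|H|)$, and it holds for any number of van Genuchten rocks. Writing $\vee$ and $\wedge$ for the maximum and the minimum, we set
$$
h=H(x,s),\qquad h^\delta=H_0(x,\delta)\vee\big(h\wedge H_0(x,1-\delta)\big),\qquad \bar h=H_0(x,\tfrac12).
$$

\begin{definition}[weak solution to \eqref{P}]\label{def:weak}
Assume {\bf(H5)}. A measurable function $s:\O\times\R_+\to[0,1]$ is a weak solution if there exist $P$, $V_o$, $V_w$ with the following properties.
\begin{enumerate}
\item For all $T>0$ and all $\delta$, $P$ and $h^\delta$ belong to $L^2(0,T;H^1(\O))$, and $V_\alpha\in L^2(\O\times(0,T))^d$.
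\item Let $h_o=P+h\wedge\bar h-\bar h$ and $h_w=P-h\vee\bar h$. Then $V_o=-\lambda_oK\nabla h_o$ a.e. on $\{s>0\}$ and $V_o=0$ a.e. on $\{s=0\}$, while $V_w=-\lambda_wK\nabla h_w$ a.e. on $\{s<1\}$ and $V_w=0$ a.e. on $\{s=1\}$.
\item For all $\psi\in C_c^\infty(\overline\O\times[0,\infty))$,
$$
\int_0^\infty\!\!\int_\O(\phi s\,\partial_t\psi+V_o\cdot\nabla\psi)\,dxdt+\int_\O\phi s_0\psi(\cdot,0)\,dx=0,
\qquad \int_0^\infty\!\!\int_\O V\cdot\nabla\psi\,dxdt=0.
$$
\end{enumerate}
An equilibrium is a time-independent weak solution with $V_o=V_w=0$.
\end{definition}

On $\{h>H_0(\cdot,\delta)\}$, the function $h_o$ coincides with the Sobolev function $P+h^\delta\wedge\bar h-\bar h$. This defines $\nabla h_o$ a.e. on $\{s>0\}$, and $\nabla h_w$ is defined likewise on $\{s<1\}$. Since $\phi\,\partial_ts\in L^2(0,T;H^1(\O)')$, the function $s$ has a representative which is weakly continuous in time with values in $L^2(\O)$. We always use this representative.

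\begin{remark}
Definition~\ref{def:weak} contains the usual notions of solution. It contains the solutions with phase pressures in $L^2(0,T;H^1(\O))$ built in \cite{CGM17}. Suppose next that $\lambda_\alpha$ and $\pi$ depend only on $s$. In the global pressure formulation \cite{AKM90,CJ86}, the global pressure $P_g$ and the Kirchhoff transform $\Theta(s)=\int_{1/2}^s\frac{\lambda_o\lambda_w}{\lambda_o+\lambda_w}\pi'$ belong to $L^2(0,T;H^1(\O))$. Then $P-P_g-\Psi_o$ and $h^\delta-\Psi_o+\Psi_w$ are Lipschitz functions of $\Theta(s)$, and the three properties above hold.
\end{remark}

\begin{theorem}[convergence to a single equilibrium]\label{thm:main}
Assume {\bf(H1)}--{\bf(H3)}, {\bf(H5)} and \eqref{init}. For every weak solution $s$ to \eqref{P}, there exists an equilibrium $s_\infty$ such that
$$
\lim_{t\to\infty}\|s(t)-s_\infty\|_{L^q(\O)}=0\qquad\text{for all }q\in[1,\infty).
$$
\end{theorem}

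In particular, the volume of oil contained in any given part of the reservoir has a limit.

\medskip
Assumption {\bf(H5)} fails when the entry pressure jumps at an interface. In this case we start from the problem $(\mathcal P^\eps)$, in which $\lambda_\alpha$ is replaced by $\lambda_\alpha+\eps$ for some $\eps\in(0,1]$. As in \cite{EGHM14}, a solution to $(\mathcal P^\eps)$ is a pair $h_o,h_w$, belonging to $L^2(0,T;H^1(\O))$ for all $T$, such that
$$
s=S(x,h_o-h_w)\quad\text{and}\quad V_\alpha=-(\lambda_\alpha(x,s)+\eps)K\nabla h_\alpha
$$
satisfy the third item of Definition~\ref{def:weak}.

\begin{theorem}[discontinuous entry pressures]\label{thm:barrier}
Assume {\bf(H1)}--{\bf(H4)} and \eqref{init}. Let $\eps_n\to0$ and let $s^n$ be the saturations of solutions to $(\mathcal P^{\eps_n})$. Then $(s^n)$ is relatively compact in $L^1_{loc}(\overline\O\times[0,\infty))$. Each of its limit points $s$ is weakly continuous in time, and there exists $s_\infty$ such that $s(t)\to s_\infty$ in $L^q(\O)$ as $t\to\infty$, for all $q\in[1,\infty)$. In each rock, $s_\infty$ is continuous and $H(\cdot,s_\infty)$ is locally constant on $\{0<s_\infty<1\}$.
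\end{theorem}

\subsection{traps and continua of equilibria}

Problem \eqref{P} is a gradient flow of the convex energy $E(s)=\int_\O\phi\int_{1/2}^sH(x,u)\,du\,dx$, see \cite{CGM17}. Since the mobilities degenerate, an equilibrium need not minimize $E$ at fixed mass.

Take for instance $H=s-x_d$, and a reservoir whose roof has three separate domes of height less than $1$. Choose a height $z_i$ inside the dome $i$. The function equal to $(x_d-z_i)^+$ in the dome $i$ and to $0$ elsewhere is an equilibrium. If $M_i$ is the volume of the pool $i$, then $dE=-\sum_iz_i\,dM_i$ along this family. Unless the $z_i$ are all equal, this equilibrium therefore lies on a curve of equilibria having the same mass and the same energy. LaSalle's principle does not exclude that a solution drifts along such a curve forever. Our assumptions also allow infinitely many traps, traps filled exactly up to their spill point, and zones where either phase is absent.

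\subsection{earlier results}

If $d=1$, then $V=0$ and \eqref{P} reduces to a scalar equation. For scalar degenerate equations with drift, the $L^1$-contraction principle yields convergence even when there are infinitely many steady states. This was shown by Bertsch and Hilhorst \cite{BH86}, and by Carrillo, Fern\'andez-Jim\'enez and G\'omez-Castro \cite{CFG24} for mobilities vanishing at both ends. One-dimensional oil trapping by capillary barriers is studied in \cite{BPvD03,Can09}.

If $d\ge2$, the total flux depends on $s$ through an elliptic equation, and no contraction principle is known. Stability and stabilization for the coupled system were studied by Antontsev, D\'\i az and Domanskii \cite{ADD92} and by Chen \cite{Chen02}. As far as we know, these results require additional structure or regularity assumptions and do not treat continua of trapped states. For a thin film approximation, Escher, Lauren\c cot and Matioc \cite{ELM11} proved convergence to flat equilibria. An existence theory for discontinuous capillary pressures in several dimensions is due to Canc\`es and Pierre \cite{CP12}.

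\subsection{organization of the paper}

We compare the solution with the steady states $S(\cdot,c)$, $c\in\R$, through superpositions of the functionals $\int_\O\phi\,(s-S(x,c))^+dx$. These are adapted entropies in the sense of Baiti and Jenssen \cite{BJ97} and of Audusse and Perthame \cite{AP05}. An infinite family of Lyapunov functionals was used by Ball and \c Seng\"ul \cite{BS15} to prove convergence in viscoelasticity. In our problem the entropies are not known to be monotone.

In Section~\ref{sec:entropy}, we show that their time derivatives are bounded by the energy dissipation, up to finitely many terms. These terms describe the circulation of $V$ on a graph, and they need not be integrable in time. In Section~\ref{sec:conv}, we choose entropies for which these terms cancel near a suitable limit point, and we deduce Theorem~\ref{thm:main}. Theorem~\ref{thm:barrier} is proved in Section~\ref{sec:barrier}.

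\section{Entropy estimates}\label{sec:entropy}

From now on, {\bf(H1)}--{\bf(H4)} and \eqref{init} are assumed. Let $X$ be the set of measurable functions $v:\O\to[0,1]$, with the $L^1$ distance. For $v\in X$, we write $h_v=H(\cdot,v)$ and $T_\delta v=\delta\vee(v\wedge(1-\delta))$. Let $\Bb$ be the set of the $\beta\in C^1(\R)$ such that $\beta'$ is bounded and integrable. The entropies are
$$
\Phi_\beta(v)=\int_\O\phi(x)\int_{1/2}^{v(x)}\beta(H(x,u))\,du\,dx,\qquad\beta\in\Bb.
$$
They are continuous on $X$. Let $\sigma(x,c)=\partial_cS(x,c)$. By {\bf(H3)},
\begin{equation}\label{sigma}
0\le\sigma\le\kappa^{-1},\qquad \sigma\ge\Lambda_\delta^{-1}\ \text{ a.e. on }\{\delta\le S\le1-\delta\},
\end{equation}
and $(x,c)\mapsto T_\delta S(x,c)$ is Lipschitz on each $\O_\ell\times\R$. A change of variable gives
\begin{equation}\label{diffPhi}
\Phi_\beta(v)-\Phi_\beta(v')=\int_\O\phi(x)\int_{h_{v'}(x)}^{h_v(x)}\beta(c)\,\sigma(x,c)\,dc\,dx .
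\end{equation}

\subsection{a finite graph}

By {\bf(H4)}, by the continuity of the $H_\ell$ and by compactness, we can cover $\overline\O$ by open sets $N_1,\dots,N_J$ such that each $U_j=N_j\cap\O$ is a Lipschitz domain and
\begin{equation}\label{mj}
H(x,\delta_0)<m_j<H(x,1-\delta_0)\quad\text{for a.e. }x\in U_j,
\end{equation}
for some $\delta_0\in(0,\frac12)$ and some numbers $m_1\le\dots\le m_J$. Let $\chi_j\in C_c^\infty(N_j)$ be nonnegative, with $\sum_j\chi_j=1$ on $\overline\O$. For $j<k$, we set
$$
w_{jk}=\chi_k\nabla\chi_j-\chi_j\nabla\chi_k,\qquad [c]_{jk}=m_j\vee(c\wedge m_k).
$$
For any $z\in\R^J$, any function $\beta$ and any $c\in\R$, one has in $\O$
\begin{equation}\label{algebra}
\sum_jz_j\nabla\chi_j=\sum_{j<k}(z_j-z_k)w_{jk},\qquad
\beta(c\vee m_j)-\beta(c\vee m_k)=\beta([c]_{jk})-\beta(m_k).
\end{equation}

For each pair $j<k$, we cover $\O\cap\operatorname{supp}\chi_j\cap\operatorname{supp}\chi_k$ by finitely many Lipschitz domains $O_e\subset U_j\cap U_k$, and we split this set into disjoint measurable sets $A_e\subset O_e$. We regard $e$ as an edge between the vertices $j(e)=j$ and $k(e)=k$, and we write $[c]_e=[c]_{jk}$ and $w_e=w_{jk}$. Let $\Ee$ be the finite set of all edges, and let
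$$
\Gg=\big\{(z_{j(e)}-z_{k(e)})_{e\in\Ee}\ :\ z\in\R^J\big\}\subset\R^\Ee
$$
be the space of discrete gradients. The \emph{levels} of $v\in X$ are the numbers
$$
a_e(v)=\frac1{|O_e|}\int_{O_e}[h_v]_e\,dx\ \in[m_{j(e)},m_{k(e)}].
$$
For a continuous function $\beta$, we define, with the Euclidean distance,
$$
R_\beta(v)=\operatorname{dist}\Big(\big(\beta(a_e(v))-\beta(m_{k(e)})\big)_{e\in\Ee},\ \Gg\Big).
$$
We also set
$$
\Jj(v)=R_{\rm id}(v)^2+\sum_{e\in\Ee}\big\|[h_v]_e-a_e(v)\big\|_{L^2(O_e)}^2 .
$$
The functions $a_e$, $R_\beta$ and $\Jj$ are bounded and continuous on $X$. Finally, let
$$
\Ii_\delta(v)=\sum_\ell\int_{\O_\ell}\one_{\{\delta<v<1-\delta\}}\big|\nabla\big(H(x,T_\delta v)\big)\big|^2dx
$$
if $T_\delta v\in H^1(\O_\ell)$ for all $\ell$, and $\Ii_\delta(v)=\infty$ otherwise.

\subsection{local pressures}

In the rest of this section, a \emph{solution} is either a weak solution to \eqref{P}, under {\bf(H5)}, or a solution to $(\mathcal P^\eps)$. In the latter case $h$ stands for $h_o-h_w$. It coincides with $H(x,s)$ on $\{0<s<1\}$, and \eqref{mj} gives $[h]_{jk}=[H(x,s)]_{jk}$ in $U_j\cap U_k$. The constants depend neither on $\eps$ nor on time. The dissipation is
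$$
\theta=-V_o\cdot\nabla h_o-V_w\cdot\nabla h_w\ge0,\qquad D(t)=\int_\O\theta(x,t)\,dx .
$$
For \eqref{P}, the term of an absent phase is understood to be $0$.

Under {\bf(H5)}, for each $\delta$ and all small enough $\delta'$,
\begin{equation}\label{interlace}
H_0(\cdot,\delta')<H(\cdot,\delta)\quad\text{and}\quad H(\cdot,\delta')<H_0(\cdot,\delta),
\end{equation}
and the reverse inequalities hold with $1-\delta'$ and $1-\delta$. Indeed, the subsets of the compact set $\overline\O_\ell$ on which these inequalities hold are open, increase as $\delta'\downarrow0$, and cover $\overline\O_\ell$.

\begin{lemma}\label{lem:Pj}
For any solution, there exist functions $P_j$, belonging to $L^2(0,T;H^1(U_j))$ for all $T$, such that $P_j=h_o$ on $\{h\ge m_j\}$ and $P_j=h_w+m_j$ on $\{h\le m_j\}$. Moreover,
\begin{equation}\label{Pj}
|V_o|^2+|V_w|^2+|\nabla P_j|^2\le C\theta\ \text{ in }U_j,\qquad
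P_j-P_k=[h]_{jk}-m_k\ \text{ in }U_j\cap U_k\quad(j<k).
\end{equation}
\end{lemma}

\begin{proof}
For $(\mathcal P^\eps)$, take $P_j=h_w+h\vee m_j$. For \eqref{P}, it follows from \eqref{mj} and \eqref{interlace} that
\begin{equation}\label{smalldelta}
H_0(\cdot,\delta)<m_j<H_0(\cdot,1-\delta)\quad\text{in }U_j
\end{equation}
for small $\delta$, and we take $P_j=P-h^\delta\vee\bar h+h^\delta\vee m_j$. The formula for $P_j-P_k$ follows from \eqref{algebra}. The bound on $V_\alpha$ holds because the mobilities are bounded. On $\{h\ge m_j\}$, one has $\nabla P_j=\nabla h_o$ and $s\ge\delta_0$. On $\{h\le m_j\}$, one has $\nabla P_j=\nabla h_w$ and $s\le1-\delta_0$. In both cases the relevant mobility is bounded from below, whence the bound on $\nabla P_j$.
\end{proof}

We set $G_j=-\theta-V\cdot\nabla P_j$ in $U_j$, so that $|G_j|\le C\theta$. Inserting the value of $\nabla P_j$ on each of the sets $\{h<m_j\}$, $\{h>m_j\}$ and $\{h=m_j\}$, we find
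\begin{equation}\label{Gj}
G_j=\big(\one_{\{h<m_j\}}V_o-\one_{\{h>m_j\}}V_w\big)\cdot(\nabla h_o-\nabla h_w).
\end{equation}
This holds a.e. for $(\mathcal P^\eps)$. For \eqref{P}, it holds a.e. on $\{0<s<1\}$, and $G_j=0$ a.e. on $\{s=0\}\cup\{s=1\}$. In particular $G_j$ vanishes where $h$ is infinite, and we give the value $0$ to $\beta'(h)G_j$ there.

\subsection{the entropy balance}

We use the following standard chain rule (see also \cite{AL83}).

\begin{lemma}\label{lem:chain}
Let $b:\O\times[0,1]\to\R$ be a bounded Carath\'eodory function, nondecreasing in its second argument, and let $B(x,u)=\int_{1/2}^ub(x,\cdot)$. Let $s$ be a solution. Let $\xi\in L^2(0,T;H^1(\O))$ satisfy, a.e. in $\O\times(0,T)$, $B(x,u)\ge B(x,s)+\xi\,(u-s)$ for all $u\in[0,1]$. Then $t\mapsto\int_\O\phi B(x,s(t))\,dx$ is absolutely continuous on $[0,T]$, with derivative $\int_\O V_o\cdot\nabla\xi\,dx$.
\end{lemma}

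\begin{proof}
Let $F$ be a proper convex lower semicontinuous function on a Hilbert space $Y$, let $y\in H^1(0,T;Y)$, and let $g\in L^2(0,T;Y)$ satisfy $g(t)\in\partial F(y(t))$ a.e. By \cite[Lemme 3.3]{Bre73}, $F(y)$ is absolutely continuous on $[0,T]$ with derivative $(g,y')_Y$. We apply this with $Y=H^1(\O)'$ and $y=\phi s$. We take $F(\phi v)=\int_\O\phi B(x,v)\,dx$ for $v\in X$, $F=+\infty$ outside $\phi X$, and $g$ is the image of $\xi$ by the Riesz isomorphism.
\end{proof}

\begin{proposition}[entropy balance]\label{prop:balance}
Every solution satisfies $\int_0^\infty D\,dt\le C_0$, where $C_0$ depends only on the data. For all $\beta\in\Bb$, the function $\Phi_\beta(s(t))$ is locally absolutely continuous, and
\begin{equation}\label{balance}
\frac{d}{dt}\Phi_\beta(s)=\sum_j\int_\O\chi_j\,\beta'(h)\,G_j\,dx
-\sum_{j<k}\int_\O\big(\beta([h]_{jk})-\beta(m_k)\big)V\cdot w_{jk}\,dx .
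\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $\beta'$ is nonnegative and compactly supported. Consider a weak solution to \eqref{P}, and $\delta$ such that \eqref{smalldelta} holds. The function $\xi=\beta(h^\delta)$ has the form $b(x,s)$, with $b$ as in Lemma~\ref{lem:chain}. The corresponding functional $\Phi^\delta_\beta$ converges pointwise to $\Phi_\beta$ as $\delta\to0$. Let $\zeta=\sum_j\chi_j\beta(h^\delta\vee m_j)$. Since $V$ is orthogonal to gradients,
$$
\frac d{dt}\Phi_\beta^\delta(s)=\int_\O(V_o\cdot\nabla\xi-V\cdot\nabla\zeta)\,dx .
$$
Using $\xi=\beta(h^\delta\wedge m_j)+\beta(h^\delta\vee m_j)-\beta(m_j)$ and \eqref{algebra}, we obtain
\begin{align}
\frac d{dt}\Phi_\beta^\delta(s)={}&\sum_j\int_\O\chi_j\,\beta'(h^\delta)\big(\one_{\{h<m_j\}}V_o-\one_{\{h>m_j\}}V_w\big)\cdot\nabla h^\delta\,dx\nonumber\\
&-\sum_{j<k}\int_\O\big(\beta([h]_{jk})-\beta(m_k)\big)V\cdot w_{jk}\,dx .\label{balance-delta}
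\end{align}

We integrate over a bounded time interval and let $\delta\to0$. On $\{h\le H_0(\cdot,\delta)\}$ one has $\nabla h^\delta=\nabla_xH_0(\cdot,\delta)$, so that $|\beta'(h^\delta)\nabla h^\delta|\le C\sup_c(1+|c|)\beta'(c)$ by {\bf(H5)}. Only $V_o$ appears in the first sum on this set, which decreases to $\{s=0\}$, where $V_o=0$. Its contribution therefore tends to $0$. The same holds for $\{h\ge H_0(\cdot,1-\delta)\}$, with $V_w$. The remaining set increases to $\{0<s<1\}$, and on it the integrand equals $\chi_j\beta'(h)G_j$ by \eqref{Gj}. The positive part of $G_j$ is bounded by the integrable function $|V||\nabla P_j|$. Monotone convergence, applied to the positive and negative parts, gives \eqref{balance} in integrated form.

For $(\mathcal P^\eps)$, Lemma~\ref{lem:chain} applies directly to $b=\beta\circ H$ and $\xi=\beta(h)$, because $h\le H(x,0)$ on $\{s=0\}$ and $h\ge H(x,1)$ on $\{s=1\}$. The computation \eqref{balance-delta}, without truncation, gives \eqref{balance}.

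Now take $\beta=\beta_M$, where $\beta_M(0)=0$, $\beta_M'=1$ on $[-M,M]$ and $0\le\beta_M'\uparrow1$ as $M\to\infty$. By \eqref{init}, $\Phi_{\beta_M}(s_0)$ is bounded from above independently of $M$. By convexity, $\Phi_{\beta_M}\ge-\frac12\|H(\cdot,\frac12)\|_{L^1}$ on $X$. For large $M$, \eqref{algebra} and \eqref{Pj} show that the last sum in \eqref{balance} equals $\sum_j\int_\O P_jV\cdot\nabla\chi_j\,dx$. Letting $M\to\infty$, again by monotone convergence, we get
$$
-C_0\le\int_0^T\!\!\int_\O\Big(-\theta-V\cdot\nabla\sum_j\chi_jP_j\Big)dxdt=-\int_0^TD\,dt .
$$
Hence $G_j$ is integrable, and \eqref{balance} extends to all $\beta\in\Bb$ by linearity and dominated convergence.
\end{proof}

\subsection{dissipative trajectories}

The following definition collects the properties that will be used to prove convergence.

\begin{definition}[dissipative trajectory]\label{def:traj}
A map $s:[0,\infty)\to X$, weakly continuous in $L^2(\O)$, is a dissipative trajectory if there exist a set $\Tt\subset(0,\infty)$ with null complement, a function $D\in L^1(\R_+)$, a finite nonnegative measure $\mu$ on $[0,\infty)$ and constants $C$, $C_\delta$ such that, for all $\tau<t$ in $\Tt$, all $\delta$ and all $\beta\in\Bb$,
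\begin{gather}
\|\phi\,(s(t)-s(\tau))\|_{H^1(\O)'}\le C(t-\tau)^{1/2}\mu([\tau,t])^{1/2},\label{T1}\\
\Ii_\delta(s(t))\le C_\delta D(t),\qquad \Jj(s(t))\le CD(t),\label{T2}\\
|\Phi_\beta(s(t))-\Phi_\beta(s(\tau))|\le C\|\beta'\|_\infty\,\mu([\tau,t])
+C\mu([\tau,t])^{1/2}\Big(\int_\tau^tR_\beta(s(t'))^2dt'\Big)^{1/2}.\label{T3}
\end{gather}
\end{definition}

\begin{proposition}\label{prop:traj}
Every solution is a dissipative trajectory, where $D$ is its dissipation, $\mu=D\,dt$, and the constants depend only on the data.
\end{proposition}

\begin{proof}
Estimate \eqref{T1} follows from $\|V_o\|^2_{L^2(\O)}\le CD$.

One has $T_\delta s=T_\delta S(x,h)$. For \eqref{P}, by \eqref{interlace}, $h$ can be replaced here by $h^{\delta'}$ with $\delta'$ small. Hence $T_\delta s\in H^1(\O_\ell)$ for a.e. $t$. On $\{\delta<s<1-\delta\}$, the gradient of $H(x,T_\delta s)$ is $\nabla h_o-\nabla h_w$ and both mobilities are bounded from below. This gives the first bound of \eqref{T2}.

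By \eqref{Pj} and the Poincar\'e inequality in $O_e$,
\begin{equation}\label{poincare}
\big\|[h]_e-a_e(s)\big\|_{L^2(O_e)}\le CD^{1/2}.
\end{equation}
Let $z_j$ be the mean of $P_j$ over $U_j$. The number $a_e(s)-m_{k(e)}$ is the mean of $P_{j(e)}-P_{k(e)}$ over $O_e$. By the Poincar\'e inequality in the sets $U_j$, it differs from $z_{j(e)}-z_{k(e)}$ by at most $CD^{1/2}$. This gives the second bound of \eqref{T2}.

Finally, let $q_e=\int_{A_e}V\cdot w_e\,dx$, so that $|q_e|\le CD^{1/2}$. From \eqref{balance}, \eqref{poincare} and $|G_j|\le C\theta$, we deduce
$$
\Big|\frac d{dt}\Phi_\beta(s)+\sum_{e\in\Ee}\big(\beta(a_e(s))-\beta(m_{k(e)})\big)q_e\Big|\le C\|\beta'\|_\infty D .
$$
The vector $(q_e)$ is orthogonal to $\Gg$, since by \eqref{algebra}
$$
\sum_e(z_{j(e)}-z_{k(e)})\,q_e=\int_\O V\cdot\nabla\sum_jz_j\chi_j\,dx=0\qquad\text{for all }z\in\R^J.
$$
Therefore $|\frac d{dt}\Phi_\beta(s)|\le C\|\beta'\|_\infty D+CR_\beta(s)D^{1/2}$, and \eqref{T3} follows.
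\end{proof}

\section{Convergence}\label{sec:conv}

Let $\Ss$ be the set of the $v\in X$ such that $\Jj(v)=0$ and $\Ii_\delta(v)=0$ for all $\delta$. Every $v\in\Ss$ satisfies
\begin{equation}\label{rest}
[h_v]_e=a_e(v)\ \text{ a.e. in }O_e\quad(e\in\Ee),\qquad \big(a_e(v)-m_{k(e)}\big)_{e\in\Ee}\in\Gg .
\end{equation}
The goal of this section is the following statement.

\begin{theorem}\label{thm:traj}
Every dissipative trajectory converges in $X$, as $t\to\infty$, to an element of $\Ss$.
\end{theorem}

\subsection{compactness}

\begin{lemma}\label{lem:compact}
Each $\Ii_\delta$ is lower semicontinuous on $X$. For any finite numbers $M_\delta$, the set $\{v:\Ii_\delta(v)\le M_\delta\text{ for all }\delta\}$ is compact in $X$. In each rock, the elements of $\Ss$ form an equicontinuous family, and $h_v$ is locally constant on $\{0<v<1\}$ for all $v\in\Ss$.
\end{lemma}

\begin{proof}
Let $g=H(x,T_\delta v)$. Since $T_\delta v=T_\delta S(x,g)$ and $T_\delta S$ is Lipschitz, one has in each rock
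\begin{equation}\label{gradT}
|\nabla T_\delta v|\le C_\delta\,\one_{\{\delta<v<1-\delta\}}(1+|\nabla g|).
\end{equation}
A bound on $\Ii_\delta(v)$ thus bounds $T_\delta v$ and $g$ in $H^1(\O_\ell)$. Since $|v-T_\delta v|\le\delta$, relative compactness follows from Rellich's theorem.

If $v_n\to v$ in $X$ and $\Ii_\delta(v_n)$ is bounded, then $g_n\rightharpoonup g$ in $H^1(\O_\ell)$. Hence $f(v_n)\nabla g_n\rightharpoonup f(v)\nabla g$ in $L^2$ for every continuous $f$ with $0\le f\le\one_{(\delta,1-\delta)}$. Letting $f\uparrow\one_{(\delta,1-\delta)}$ gives the lower semicontinuity.

If $v\in\Ss$, then \eqref{gradT} gives $|\nabla T_\delta v|\le C_\delta$ for all $\delta$, whence the equicontinuity. The last assertion then follows from $\Ii_\delta(v)=0$.
\end{proof}

We now fix a dissipative trajectory $s$.

\begin{lemma}\label{lem:omega}
If $t_n\in\Tt$ and $t_n\to\infty$, then a subsequence of $s(t_n)$ converges in $X$ to an element of $\Ss$. Moreover, $\|s(t)-s(\tau)\|_{L^1}\to0$ when $\tau,t\to\infty$ in $\Tt$ with $|t-\tau|\le2$.
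\end{lemma}

\begin{proof}
Choose $t_n'\in\Tt\cap(t_n,t_n+1)$ such that $D(t_n')\to0$. By \eqref{T2} and Lemma~\ref{lem:compact}, $s(t_n')\to v\in\Ss$ along a subsequence. By \eqref{T1}, $s(t_n)\rightharpoonup v$ in $L^2(\O)$. Take $\beta=\arctan$. Since $R_\beta$ is bounded, \eqref{T3} gives $\Phi_\beta(s(t_n))\to\Phi_\beta(v)$. The nonnegative functions
$$
x\mapsto\phi(x)\int_{v(x)}^{s(x,t_n)}\big(\beta(H(x,u))-\beta(h_v(x))\big)\,du
$$
therefore tend to $0$ in $L^1(\O)$, hence a.e. along a subsequence. Since $\beta(H(x,\cdot))$ is strictly increasing, $s(t_n)\to v$ a.e. along this subsequence. The second assertion follows from the first one and from \eqref{T1}.
\end{proof}

Choose $\tau_n\in\Tt\cap(n,n+1)$, set $s_n=s(\tau_n)$, and let $\omega$ be the set of the limit points of $(s_n)$ in $X$. It is a nonempty compact subset of $\Ss$. We have to show that $\omega$ is a single point, and \emph{we suppose by contradiction that it is not}.

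\subsection{continua of limit points}

\begin{lemma}\label{lem:continuum}
Let $v^\star\in\omega$. For every small enough $r>0$, there exists a compact connected set $\Cc_r\subset\omega\cap\overline B(v^\star,r)$, containing $v^\star$ and at least one other point, with the following property:
\begin{equation}\label{key}
\text{if $\beta\in\Bb$ and $R_\beta=0$ on a neighborhood of $\Cc_r$ in $X$, then $\Phi_\beta$ is constant on $\Cc_r$.}
\end{equation}
\end{lemma}

\begin{proof}
Take $r$ so small that $\omega\not\subset\overline B(v^\star,r)$. Let $n_k\to\infty$ be such that $s_{n_k}\in B(v^\star,r)$ and $s_{n_k}\to v^\star$. Let $n_k'$ be the first index $n>n_k$ such that $s_n\notin\overline B(v^\star,r)$. We define
$$
\Cc_r=\bigcap_{k_0}\overline{\{s_n\ :\ n_k\le n\le n_k'\text{ for some }k\ge k_0\}}.
$$
By Lemma~\ref{lem:omega}, $(s_n)$ is relatively compact and $\|s_{n+1}-s_n\|_{L^1}\to0$. Hence $\Cc_r$ is a compact subset of $\omega\cap\overline B(v^\star,r)$, and it contains $v^\star$ and a point at distance $r$ from $v^\star$. The same lemma gives
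\begin{equation}\label{close}
\sup\big\{\operatorname{dist}(s(t),\Cc_r)\ :\ t\in\Tt\cap[\tau_{n_k},\tau_{n_k'}]\big\}\to0\quad\text{as }k\to\infty.
\end{equation}

Suppose that $\Cc_r$ is the disjoint union of two compact sets $\Cc'\ni v^\star$ and $\Cc''$. For large $k$, the chain $s_{n_k},\dots,s_{n_k'}$ starts near $\Cc'$, stays near $\Cc_r$ and has small steps, so it stays near $\Cc'$. Thus $\Cc''$ is empty, and $\Cc_r$ is connected.

If $R_\beta=0$ near $\Cc_r$, then \eqref{T3} and \eqref{close} give, for large $k$ and $n_k\le n\le n_k'$,
$$
|\Phi_\beta(s_n)-\Phi_\beta(s_{n_k})|\le C\|\beta'\|_\infty\,\mu([n_k,\infty)).
$$
The right-hand side tends to $0$, so $\Phi_\beta=\Phi_\beta(v^\star)$ on $\Cc_r$.
\end{proof}

\subsection{the levels do not move}

This is the main step. If the levels moved, their increments would form a discrete gradient. These increments can then be used as the values of a function $\beta$ to which \eqref{key} applies.

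\begin{proposition}\label{prop:levels}
One can choose $v^\star\in\omega$ and $r>0$ so that all the levels $a_e$ are constant on $\Cc_r$.
\end{proposition}

\begin{proof}
\emph{Step 1: choice of $v^\star$.} Let $v^0\in\omega$ maximize the number of distinct values in the list
$$
m_1,\dots,m_J,\ (a_e(v))_{e\in\Ee}.
$$
Entries which are distinct at $v^0$ remain distinct on a relatively open neighborhood $\Nn$ of $v^0$ in $\omega$. By maximality, entries which are equal at $v^0$ remain equal on $\Nn$. Hence there exist $p\ge0$ and edges $e_1,\dots,e_p$ such that, with $c_i=a_{e_i}$:
\begin{itemize}
\item for each $v\in\Nn$, the numbers $c_1(v),\dots,c_p(v)$ differ from each other and from all the $m_j$;
\item each $a_e$ coincides on the whole of $\Nn$ either with one of the $c_i$ or with one of the $m_j$.
\end{itemize}
If $p=0$, any $v^\star\in\Nn$ and any small $r$ are suitable. Let $p\ge1$. For $v\in\Nn$, set
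$$
Z_i(v)=\{x\in\O:h_v(x)=c_i(v)\},\qquad W(v)=\sum_{i=1}^p|Z_i(v)| .
$$
Since $m_{j(e_i)}<c_i(v)<m_{k(e_i)}$, \eqref{rest} shows that $O_{e_i}\subset Z_i(v)$ up to a null set. Let
$$
\gamma=\Lambda_{\delta_0}^{-1}\min_{e\in\Ee}\int_{O_e}\phi\,dx,\qquad\nu=\frac{\gamma\kappa}{8p}.
$$
We choose $v^\star\in\Nn$ such that $W(v^\star)\le\inf_\Nn W+\nu$. We write $h^\star$, $c_i^\star$ and $Z_i^\star$ for the corresponding quantities.

\smallskip
\emph{Step 2: choice of the entropy.} For small $r$ one has $\Cc_r\subset\Nn$. Let
$$
\eta=\max_{v\in\Cc_r}\ \max_i|c_i(v)-c_i^\star|,
$$
and let $v\in\Cc_r$ achieve the maximum. Both depend on $r$, and $\eta\to0$, $v\to v^\star$ as $r\to0$. We claim that $\eta=0$ for small $r$, which proves the proposition.

Take $r$ so small that the intervals $L_i=[c_i^\star-2\eta,c_i^\star+2\eta]$ are disjoint and contain no $m_j$, and suppose that $\eta>0$. Choose $\beta\in C^1(\R)$, supported in $\bigcup_iL_i$, such that $|\beta|\le\eta$ and
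$$
\beta=c_i(v)-c_i^\star\quad\text{on }[c_i^\star-\tfrac32\eta,\,c_i^\star+\tfrac32\eta],\qquad i=1,\dots,p .
$$
The function $\beta$ vanishes near each $m_j$. By the definition of $\eta$ and the continuity of the levels, every $v'\in X$ close enough to $\Cc_r$ satisfies
$$
\beta(a_e(v'))-\beta(m_{k(e)})=a_e(v)-a_e(v^\star)\qquad\text{for all }e\in\Ee .
$$
By \eqref{rest}, applied to $v$ and to $v^\star$, the right-hand side is a vector of $\Gg$. Hence $R_\beta(v')=0$. From \eqref{key} and \eqref{diffPhi}, we obtain
\begin{equation}\label{zero}
\int_\O\phi\,Q\,dx=0,\qquad\text{where}\quad Q(x)=\int_{h^\star(x)}^{h_v(x)}\beta(c)\,\sigma(x,c)\,dc .
\end{equation}

\smallskip
\emph{Step 3: contradiction.} On $Z_i(v)\cap Z_i^\star$, one has
$$
Q=(c_i(v)-c_i^\star)\big(S(x,c_i(v))-S(x,c_i^\star)\big)\ge0 .
$$
On the subset $O_{e_i}$, \eqref{sigma} and \eqref{mj} give $Q\ge\Lambda_{\delta_0}^{-1}(c_i(v)-c_i^\star)^2$. Setting $Z=\bigcup_i(Z_i(v)\cap Z_i^\star)$, we get
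\begin{equation}\label{good}
\int_Z\phi\,Q\,dx\ge\gamma\eta^2 .
\end{equation}
In the whole of $\O$, \eqref{sigma} gives
\begin{equation}\label{bad}
|Q|\le\kappa^{-1}\|\beta\|_{L^1(\R)}\le4p\,\kappa^{-1}\eta^2 .
\end{equation}

It remains to estimate the measure of $\{Q\ne0\}\setminus Z$. Let $Y_i$ be the set of the $x\notin Z_i^\star$ such that the closed segment between $h^\star(x)$ and $h_v(x)$ meets $L_i$. On $Y_i$,
$$
0<|\arctan h^\star-\arctan c_i^\star|\le|\arctan h^\star-\arctan h_v|+2\eta .
$$
The function in the middle does not depend on $r$, and the right-hand side tends to $0$ in measure. Hence $|Y_i|\to0$ as $r\to0$. Since $Z_i(v)\setminus Z_i^\star\subset Y_i$, the choice of $v^\star$ yields
$$
\sum_i|Z_i^\star\setminus Z_i(v)|=W(v^\star)-W(v)+\sum_i|Z_i(v)\setminus Z_i^\star|\le\nu+\sum_i|Y_i| .
$$
Now $\{Q\neq0\}\setminus Z$ is contained in the union of the sets $Y_i$ and $Z_i^\star\setminus Z_i(v)$. Its measure is thus at most $\nu+2\sum_i|Y_i|$. Combining this with \eqref{zero}, \eqref{good} and \eqref{bad}, we find
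$$
0\ge\eta^2\Big(\gamma-\frac{4p}\kappa\Big(\nu+2\sum_i|Y_i|\Big)\Big)=\eta^2\Big(\frac\gamma2-\frac{8p}\kappa\sum_i|Y_i|\Big).
$$
For small $r$, this contradicts $\eta>0$.
\end{proof}

\subsection{uniqueness of the limit}

The levels do not detect all the pools, of which there may be infinitely many. We treat the remaining ones by showing that each pool produces a jump in a function which is common to all the points of $\Cc_r$.

\begin{proof}[Proof of Theorem~\ref{thm:traj}]
Let $v^\star$ and $\Cc=\Cc_r$ be given by Proposition~\ref{prop:levels}. Let $F$ be the finite set made of the $m_j$ and of the $a_e(v^\star)$. If $\beta\in C_c^1(\R\setminus F)$, then $R_\beta=0$ near $\Cc$, so $\Phi_\beta$ is constant on $\Cc$. By \eqref{diffPhi}, the bounded functions
$$
n_v(c)=\int_\O\phi(x)\,\sigma(x,c)\,\one_{\{h_v(x)>c\}}\,dx
$$
therefore satisfy
\begin{equation}\label{samen}
n_v=n_{v^\star}\ \text{ a.e. in }\R,\qquad\text{for each }v\in\Cc .
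\end{equation}

The set $\Cc$ has two distinct elements, and they differ at some point $x_0$ of a rock $\O_\ell$. By Lemma~\ref{lem:compact}, the map $v\mapsto v(x_0)$ is continuous on the connected set $\Cc$. Its range thus contains an interval $[u_1,u_2]\subset[2\delta,1-2\delta]$, with $u_1<u_2$, for some $\delta$. By equicontinuity, there is a ball $B\subset\O_\ell$ centered at $x_0$ on which $|v-v(x_0)|\le\delta$ for all $v\in\Cc$. If $v(x_0)\in[u_1,u_2]$, then $\delta\le v\le1-\delta$ in $B$, so $h_v$ is constant in $B$. Consequently, for every $c$ in $I=(H(x_0,u_1),H(x_0,u_2))$, there exists $v_c\in\Cc$ such that
$$
h_{v_c}=c\quad\text{and}\quad\delta\le S(\cdot,c)\le1-\delta\qquad\text{in }B.
$$
In particular, $\sigma\ge\Lambda_\delta^{-1}$ a.e. in $B\times I$.

Almost every $c\in I$ is a Lebesgue point of $n_{v^\star}$, is a Lebesgue point of the $L^1(\O)$-valued map $c\mapsto\sigma(\cdot,c)$, and is such that $\sigma(\cdot,c)\ge\Lambda_\delta^{-1}$ a.e. in $B$. Fix such a $c$ and let $v=v_c$. As $b\downarrow0$,
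$$
\frac1b\int_{c-b}^cn_v\to\int_{\{h_v\ge c\}}\phi\,\sigma(x,c)\,dx,\qquad
\frac1b\int_c^{c+b}n_v\to\int_{\{h_v>c\}}\phi\,\sigma(x,c)\,dx .
$$
By \eqref{samen}, both limits equal $n_{v^\star}(c)$. But their difference is at least $\Lambda_\delta^{-1}\int_B\phi\,dx>0$. This contradiction shows that $\omega=\{s_\infty\}$ for some $s_\infty\in\Ss$.

By Lemma~\ref{lem:omega}, $s(t)\to s_\infty$ in $X$ as $t\to\infty$ in $\Tt$. The set $\Tt$ is dense, $s$ is weakly continuous, and the $L^1$ norm is weakly lower semicontinuous. The restriction $t\in\Tt$ can therefore be removed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:traj} and Theorem~\ref{thm:traj}, $s(t)$ converges to some $s_\infty\in\Ss$ in $L^1(\O)$, hence in every $L^q(\O)$ with $q<\infty$. It remains to check that $s_\infty$ is an equilibrium.

By \eqref{interlace}, both mobilities are bounded from below on $\{H_0(\cdot,\delta)<h<H_0(\cdot,1-\delta)\}$. Hence $\|\nabla h^\delta(t)\|_{L^2}^2\le C_\delta(1+D(t))$ for a.e. $t$. By Lemma~\ref{lem:Pj} and the formula defining $P_j$, one also has $\|\nabla P(t)\|^2_{L^2}\le C(1+D(t))$. Choose such times $t_n\to\infty$ with $D(t_n)\to0$, and normalize $P(t_n)$ to have zero mean. Along a subsequence, $P(t_n)\rightharpoonup P_\infty$ in $H^1(\O)$, and each $h^\delta(t_n)$ converges weakly in $H^1(\O)$ to the corresponding truncation of $h_\infty=H(\cdot,s_\infty)$.

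Define $h_o$, $h_w$ and $P_j$ from $(s_\infty,P_\infty)$. Passing to the limit in \eqref{Pj} gives $\nabla P_j=0$. In $U_j$ we thus have $\nabla h_o=0$ on $\{h_\infty\ge m_j\}$ and $\nabla h_w=0$ on $\{h_\infty\le m_j\}$. Since $s_\infty\in\Ss$, we also have $\nabla h_o=\nabla h_w$ on $\{0<s_\infty<1\}$. Therefore $\nabla h_o=0$ on $\{s_\infty>0\}$ and $\nabla h_w=0$ on $\{s_\infty<1\}$.
\end{proof}

\section{Discontinuous entry pressures}\label{sec:barrier}

The estimates of Section~\ref{sec:entropy} for $(\mathcal P^\eps)$ use only {\bf(H1)}--{\bf(H4)} and are uniform in $\eps$. It suffices to pass to the limit in Definition~\ref{def:traj}.

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Let $D^n$ be the dissipation of the $n$-th solution, so that $\int_0^\infty D^ndt\le C_0$. By \eqref{T1}, the maps $t\mapsto\phi s^n(t)$ are equicontinuous with values in the compact subset $\phi X$ of $H^1(\O)'$. From any subsequence, we can thus extract a further one such that $s^n(t)\rightharpoonup s(t)$ in $L^2(\O)$ for all $t$, where $s$ is weakly continuous.

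Fix $M>0$. By \eqref{T2} and Lemma~\ref{lem:compact}, for a.e. $t$, the functions $s^n(t)$ such that $D^n(t)\le M$ lie in a compact subset of $X$. Hence
$$
\one_{\{D^n(t)\le M\}}\|s^n(t)-s(t)\|_{L^1}\to0\quad\text{for a.e. }t .
$$
Since $|\{D^n>M\}|\le C_0/M$ and $M$ is arbitrary, $s^n\to s$ in $L^1(\O\times(0,T))$ for all $T$. This proves the relative compactness, and every limit point is obtained in this way.

Extracting again, we may assume that $s^n(t)\to s(t)$ in $X$ for a.e. $t$, and that $D^ndt$ converges vaguely to a finite measure $\mu$ on $[0,\infty)$. Then $\limsup_n\int_\tau^tD^n\le\mu([\tau,t])$ for all $\tau<t$. The function $D=\liminf_nD^n$ is integrable by Fatou's lemma. The functionals $\Phi_\beta$, $R_\beta$ and $\Jj$ are bounded and continuous, and $\Ii_\delta$ is lower semicontinuous. Hence \eqref{T1}, \eqref{T2} and \eqref{T3} pass to the limit for all times outside a fixed null set. Thus $s$ is a dissipative trajectory, and we conclude by Theorem~\ref{thm:traj} and Lemma~\ref{lem:compact}.
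\end{proof}

\section{Conclusion}

Under our assumptions, a two-phase flow in a closed reservoir has a final state, whatever the dimension, the topology of the domain and the number of traps. The amount of oil that remains in each trap is therefore well defined. The proof uses neither the uniqueness nor the continuity of the solutions.

\medskip
Some questions are left open. The argument gives no rate of convergence and no formula for the limit in terms of $s_0$. When the entry pressure jumps, we treat the limits of $(\mathcal P^\eps)$, and we do not claim that these coincide with the weak solutions of \cite{CP12}. Interfaces between rocks with disjoint capillary pressure ranges are excluded by {\bf(H4)}. Finally, the entropies $\Phi_\beta$ rely on the saturation being a scalar, so flows with three or more phases would require another argument.

\end{document}
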